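\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\pd}{\partial}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\qbin}[2]{\begin{bmatrix} #1 \\ #2 \end{bmatrix}}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title[One-Point Functions and Mirror Curve by Residues]
{One-Point Functions and Mirror Curve of the Resolved Conifold by Residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhou's formula for the all-genus one-point functions
of the resolved conifold with a framed outer brane,
and of his theorem that the disc invariants determine the mirror curve
predicted by Aganagic-Vafa and Aganagic-Klemm-Vafa.
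The terms contributed by the topological vertex in winding number $n$
are the residues of a single rational differential,
built from $n$ shifted copies of the function $1/x$ on the mirror curve.
The residue theorem gives the closed formula,
and setting $q=1$ gives the mirror curve.
\end{abstract}

\maketitle

\section{Introduction}

The resolved conifold $\cO(-1)\oplus\cO(-1) \to \bP^1$ is the basic example
of mirror symmetry for open strings.
Aganagic and Vafa \cite{AV} predicted that its holomorphic discs are counted
by a branch of $\log y$ on a curve in the $(x,y)$-plane.
Aganagic, Klemm and Vafa \cite{AKV} predicted how this curve depends on the framing of the brane,
and Mari\~no and Vafa \cite{MV} compared the outcome with the invariants of the framed unknot.
On the A-side, the topological vertex \cite{AKMV, LLLZ}
expresses the invariants of all genera as a sum over partitions.

Starting from this sum, Zhou \cite{Zho1} found a closed formula for the one-point functions
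of an outer brane in every genus and framing \cite[Theorems 4.1, 4.2]{Zho1},
and proved both predictions \cite[Theorems 6.1, 6.2]{Zho1}.
His proof converts the vertex to two-partition Hodge integrals \cite{LLZ},
evaluates these at special weights,
and commutes the operators of Okounkov and Pandharipande \cite{OP}.
The curve is then found by summing a series under an integral sign,
locating a pole by Rouch\'e's theorem, and integrating the result.

Shorter routes can be assembled from the literature.
The Cauchy identity carries out the sum over the internal edge,
as in the work of Iqbal and Kashani-Poor \cite{IKP}.
The outcome is a quantum dimension (see also \cite{Zho2}).
Only hook diagrams then contribute to the one-point functions,
as in Jones' formula for torus knots \cite{Jon}.
Brini, Eynard and Mari\~no \cite[\S 3.4]{BEM} evaluated the hook sum for the framed unknot
by the $q$-binomial theorem; see Gorsky \cite[Theorem 3.1]{Gor} for torus knots.
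To reach the mirror curve from there,
one expands the predicted curve by Lagrange inversion \cite{MV, BEM} and compares coefficients.
This is the shortest earlier route to both results that we know.
The curve alone is also the classical limit of a $q$-difference equation \cite{AV2, Zho3, LZ}.
That argument takes the genus expansion of the whole free energy as an input,
and it does not give the one-point functions in higher genus.
For discs in more general toric geometries, see Brini \cite{Bri} and Fang and Liu \cite{FL}.

In this work we keep the first two steps, the Cauchy identity and the reduction to hooks,
and replace the rest by one observation.
Apart from its corner, a hook contributes a product of values
of one rational function $f$ at consecutive powers of $q$.
As a result, the $n$ hooks of size $n$ correspond to the $n$ poles in $\bC^*$ of
$$f(q^{-(n-1)/2}y) \cdots f(q^{(n-1)/2}y) \, \frac{dy}{y}.$$
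At $q=1$ this says that the mirror curve is $x=1/f(y)$.
So the curve is read off from the vertex.
One does not have to know it in advance, evaluate a sum, or compute an inverse series,
and the genus expansion of the one-point functions comes out as a consequence.
The closed formula is the residue of the same differential at the origin.
For that formula alone the saving over \cite{BEM} is modest:
a coefficient is read off where an alternating sum was expanded and resummed.
The main saving is that the mirror theorem needs no computation of its own.

Residues of products of equally spaced shifts are an old device.
They go back to Frobenius' formula for the value of a character on a cycle,
whose leading term Biane \cite{Bia} relates to an inverse function in the same way.
Related expressions occur for hypergeometric tau functions \cite{BDKS}
and in the $x$-$y$ duality of topological recursion \cite{Hoc}.
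We use none of these results, and no result of \cite{Zho1}.
We start from the same vertex formula as \cite{Zho1},
and quote only the four textbook facts listed in \S \ref{sec:Facts}.
The application of the closed formula to integrality \cite[\S 5]{Zho1} is not discussed here;
for this topic see \cite{LZ}.

Section 2 fixes the notation and sums over the internal edge.
Section 3 writes the one-point functions as contour integrals and derives the closed formulas.
Section 4 obtains the mirror curve.

\section{Open String Amplitude as a Sum over Young Diagrams}

In this section we recall the definitions,
and write the normalized amplitude in terms of products over the boxes of a diagram.

\subsection{The amplitude and its one-point functions}

Let $i=\sqrt{-1}$, $q=e^{i\lambda}$ and $Q=-e^{-t}$. Put
$$[m]=q^{m/2}-q^{-m/2}, \qquad [m]!=[1][2]\cdots[m], \qquad
\qbin{m}{j}=\frac{[m]!}{[j]!\,[m-j]!}.$$
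The box of a partition $\mu$ in row $k$ and column $l$ has content $c(\square)=l-k$.
Its hook length is denoted by $h(\square)$,
and $\kappa_\mu=2\sum_{\square\in\mu}c(\square)$.
The vertices with one and two nonempty legs are
$$W_\mu=s_\mu(q^\rho), \qquad W_{\mu\nu}=s_\mu(q^\rho)\,s_\nu(q^{\mu+\rho}),$$
where $q^{\mu+\rho}=(q^{\mu_k-k+1/2})_{k\geq 1}$ and $q^\rho=(q^{-k+1/2})_{k \geq 1}$.
The power sums of these sequences converge for $|q|>1$ to rational functions of $q^{1/2}$,
and the Schur functions are evaluated through them.

For one outer brane with framing $a\in\bZ$, the amplitude is
\begin{equation} \label{eqn:Z}
Z^{(a)}(\lambda;t;\bp)=\sum_{\mu,\nu,\eta} q^{a\kappa_\mu/2}\,W_{\mu\nu}\,Q^{|\nu|}\,W_{\nu^t}\,
\frac{\chi_\mu(\eta)}{z_\eta\, i^{l(\eta)}}\,p_\eta,
\end{equation}
a formal series in $Q$ and $\bp=(p_1,p_2,\dots)$.
See \cite{AKMV, LLLZ}; the normalization is that of \cite[\S 2.1]{Zho1}.
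Let $\hat Z^{(a)}=Z^{(a)}/Z^{(a)}|_{\bp=0}$.
The one-point function $F_n^{(a)}$ is the coefficient of the monomial $p_n$ in $\log\hat Z^{(a)}$.
Its genus $0$ part $F^{(a)}_{0;n}$ is the coefficient of $\lambda^{-1}$ in $F_n^{(a)}$.
The objects to be computed are
$$\Psi_1^{(a)}(\lambda;t;x)=\sum_{n\geq 1}F_n^{(a)}x^n, \qquad
\Psi_{0,1}^{(a)}(t;x)=\sum_{n\geq 1}F_{0;n}^{(a)}x^n.$$

\subsection{Facts about symmetric functions} \label{sec:Facts}

We use the following results from Chapter I of \cite{Mac}.
The first is the dual Cauchy identity (\S 4):
\begin{equation} \label{eqn:Cauchy}
\sum_\nu s_\nu(u)\,s_{\nu^t}(v)\,Q^{|\nu|}
=\exp\sum_{m\geq 1}\frac{(-1)^{m-1}}{m}\,p_m(u)\,p_m(v)\,Q^m.
\end{equation}
The second is the hook length formula (\S 3, Example 2), in its symmetric form:
\begin{equation} \label{eqn:HookLength}
s_\mu(q^\rho)=\prod_{\square\in\mu}\frac{q^{c(\square)/2}}{[h(\square)]}.
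\end{equation}
The third gives the characters of $S_n$ on an $n$-cycle (\S 3, Example 11):
\begin{equation} \label{eqn:Cycle}
\chi_\mu((n))=\begin{cases}
(-1)^s, & \mu=(r+1,1^s), \ \ r,s \geq 0, \ \ r+s=n-1, \\
0, & \text{otherwise}.
\end{cases}
\end{equation}
The fourth, needed only in \S \ref{sec:Closed},
gives the generating series of the Gaussian binomial coefficients (\S 2, Example 3).
With $I_n=\{-\frac{n-1}{2},-\frac{n-3}{2},\dots,\frac{n-1}{2}\}$,
\begin{equation} \label{eqn:Gauss}
\prod_{k\in I_n}(1+q^kz)=\sum_{j=0}^n\qbin{n}{j}z^j, \qquad
\prod_{k\in I_n}\frac{1}{1-q^kz}=\sum_{m\geq 0}\qbin{m+n-1}{n-1}z^m.
\end{equation}

\subsection{Summation over the internal edge}

We have $p_m(q^\rho)=1/[m]$.
Along the $k$-th row of $\mu$ the terms $[m]\,q^{mc(\square)}$ telescope to
$q^{m(\mu_k-k+1/2)}-q^{m(-k+1/2)}$.
Hence $p_m(q^{\mu+\rho})=1/[m]+[m]\sum_{\square \in \mu} q^{mc(\square)}$, and
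$$p_m(q^{\mu+\rho})\,p_m(q^\rho)=\frac{1}{[m]^2}+\sum_{\square\in\mu}q^{mc(\square)}.$$
By (\ref{eqn:Cauchy}),
$$\sum_\nu s_\nu(q^{\mu+\rho})\,s_{\nu^t}(q^\rho)\,Q^{|\nu|}
=\exp\biggl(\sum_{m\geq 1}\frac{(-1)^{m-1}Q^m}{m[m]^2}\biggr)
\prod_{\square\in\mu}(1+Qq^{c(\square)}).$$
Taking $\mu$ empty shows that the exponential is $Z^{(a)}|_{\bp=0}$.
Inserting this identity and (\ref{eqn:HookLength}) in (\ref{eqn:Z}),
we recover a known formula (cf.\ \cite{IKP, Zho2}):

\begin{proposition} \label{prop:Boxes}
For every $a\in\bZ$,
$$\hat Z^{(a)}=\sum_{\mu,\eta}\frac{\chi_\mu(\eta)}{z_\eta\, i^{l(\eta)}}\,p_\eta
\prod_{\square\in\mu}\frac{q^{(a+1/2)c(\square)}\,(1+Qq^{c(\square)})}{[h(\square)]}.$$
\end{proposition}

\section{One-Point Functions as Residues}

In this section we identify the terms of $F_n^{(a)}$ with the residues of one differential,
and then apply the residue theorem.

\subsection{Reduction to hooks}

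Since $\hat Z^{(a)}=1$ at $\bp=0$,
the series $\hat Z^{(a)}$ and $\log \hat Z^{(a)}$ have the same linear part.
So $F_n^{(a)}$ comes from the terms of Proposition \ref{prop:Boxes} with $\eta=(n)$, where $z_\eta=n$.
By (\ref{eqn:Cycle}) only the hooks $\mu=(r+1,1^s)$ contribute.
Such a hook has contents $-s,\dots,r$.
Its hook lengths are $n$ at the corner, $r,\dots,1$ along the arm and $s,\dots,1$ along the leg.
As $[-c]=-[c]$, the sign in (\ref{eqn:Cycle}) is absorbed by the leg:
$$(-1)^s\prod_{\square\in\mu}[h(\square)]=[n]\prod_{\substack{-s\leq c\leq r\\ c\neq 0}}[c].$$
Each nonzero content $c$ therefore carries the factor
$q^{(a+1/2)c}(1+Qq^c)/[c]=f(q^{-c})$, where
\begin{equation} \label{eqn:f}
f(y)=\frac{1+Qy^{-1}}{y^a(1-y)}.
\end{equation}
This gives
\begin{equation} \label{eqn:HookSum}
i\,n\,[n]\,F_n^{(a)}=\sum_{r+s=n-1}(1+Q)\prod_{\substack{-s\leq c\leq r\\ c\neq 0}}f(q^{-c}).
\end{equation}
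In particular $F_n^{(a)}$ is a polynomial in $Q$ with coefficients rational in $q^{1/2}$.
From now on we fix $n$, let $Q$ be any complex number,
and let $\lambda\neq 0$ be a small complex number.

\subsection{Reformulation as a contour integral}

At the omitted content $c=0$, the role of the value of $f$ is played by its residue:
$\res_{y=1}f(y)\,dy/y=-(1+Q)$.
So the term $(r,s)$ of (\ref{eqn:HookSum}) equals
$$-\res_{y=1}\ \prod_{c=-s}^{r}f(q^{-c}y)\,\frac{dy}{y}.$$
These $n$ differentials differ only by rescalings of $y$.
Indeed, put
\begin{equation} \label{eqn:omega}
\omega_n=\prod_{k\in I_n}f(q^ky)\,\frac{dy}{y}.
\end{equation}
For $b=(s-r)/2$ we have $I_n+b=\{-r,\dots,s\}$,
so the differential attached to $(r,s)$ is the pullback of $\omega_n$ under $y\mapsto q^by$.
The term $(r,s)$ is therefore $-\res_{y=q^b}\omega_n$.

As the hook varies, $b$ runs once through $I_n$.
The points $q^b$ are distinct and close to $1$,
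and $\omega_n$ has no other poles in $\bC^*$, because $I_n=-I_n$.
Adding the residues, we arrive at the formula from which everything else follows:

\begin{proposition} \label{prop:Integral}
For every $a\in\bZ$, $n\geq 1$ and all sufficiently small $\lambda\neq 0$,
\begin{equation} \label{eqn:Integral}
i\,n\,[n]\,F_n^{(a)}=-\frac{1}{2\pi i}\oint_{|y-1|=1/2}\omega_n.
\end{equation}
\end{proposition}

The contour is fixed and stays away from the poles,
so the integral is holomorphic at $\lambda=0$.
It is even in $\lambda$ because $I_n=-I_n$.
Since $i\,n\,[n]=-2n\sin(n\lambda/2)$, we obtain:

\begin{corollary}
There is an expansion $F_n^{(a)}=\sum_{g\geq 0}\lambda^{2g-1}F^{(a)}_{g;n}$, and
\begin{equation} \label{eqn:Disc}
n^2F_{0;n}^{(a)}=\res_{y=1}f(y)^n\,\frac{dy}{y}.
\end{equation}
\end{corollary}

\subsection{Closed formulas} \label{sec:Closed}

By (\ref{eqn:f}), (\ref{eqn:omega}) and the symmetry of $I_n$,
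$$\omega_n=\prod_{k\in I_n}\frac{1+q^kQy^{-1}}{1-q^ky}\cdot\frac{dy}{y^{an+1}}.$$
Suppose first that $a\geq 0$.
Then $\omega_n$ is regular at infinity,
so by the residue theorem the right-hand side of (\ref{eqn:Integral}) is $\res_{y=0}\omega_n$.
By (\ref{eqn:Gauss}) this residue is
$$\sum_{j=0}^n\qbin{n}{j}\qbin{an+j+n-1}{n-1}Q^j.$$
Dividing by $[n]$,
\begin{equation} \label{eqn:Closed}
i\,n\,F_n^{(a)}=\sum_{j=0}^n\frac{\prod_{k=1}^{n-1}[an+j+k]}{[j]!\,[n-j]!}\,Q^j.
\end{equation}
This holds for all $Q$ and all small $\lambda \neq 0$, hence in the field $\bC(q^{1/2},Q)$.
Each side is the value at $q^{a/2}$ of a Laurent polynomial over this field
that does not depend on $a$; for the left-hand side see (\ref{eqn:HookSum}).
The two Laurent polynomials agree at the infinitely many points $q^{a/2}$ with $a\geq 0$,
so they are equal, and (\ref{eqn:Closed}) holds for all $a \in \bZ$.
Its genus $0$ part follows from $[m]=im\lambda+O(\lambda^3)$.
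This proves Theorems 4.1 and 4.2 of \cite{Zho1}:

\begin{theorem} \label{thm:OnePoint}
For every framing $a\in\bZ$,
\begin{align}
\Psi_1^{(a)}(\lambda;t;x)
& =\sum_{n=1}^\infty\frac{x^n}{ni}\sum_{j=0}^n
\frac{\prod_{k=1}^{n-1}[an+j+k]}{[j]!\,[n-j]!}\,Q^j, \\
\Psi_{0,1}^{(a)}(t;x)
& =-\sum_{n=1}^\infty\frac{x^n}{n}\sum_{j=0}^n
\frac{\prod_{k=1}^{n-1}(an+j+k)}{j!\,(n-j)!}\,Q^j. \label{eqn:Genus0}
\end{align}
\end{theorem}

\section{The Mirror Curve}

In this section we read off the curve from (\ref{eqn:Disc}).
The closed formulas are not needed for this.

\subsection{The curve in arbitrary framing}

Following \cite{AV}, the disc invariants define a function $y(x)$ by
$$\log y(x)=x\frac{\pd}{\pd x}\Psi_{0,1}^{(a)}(t;x)=\sum_{n\geq 1}nF^{(a)}_{0;n}x^n.$$
The next statement is Theorem 6.2 of \cite{Zho1}.

\begin{theorem} \label{thm:Curve}
For every framing $a\in\bZ$, the series $y(x)$ converges near $x=0$,
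and it is the branch through $(x,y)=(0,1)$ of the curve
\begin{equation} \label{eqn:Curve}
y+xy^{-a}-1-e^{-t}xy^{-a-1}=0.
\end{equation}
\end{theorem}

\begin{proof}
Let $Y(x)$ be this branch, which exists and is unique by the implicit function theorem.
Suppose $Q\neq -1$.
Near $(0,1)$ equation (\ref{eqn:Curve}) says that $x=1/f(y)$,
and $1/f$ has a simple zero at $y=1$.
So $x$ is a local coordinate at $y=1$, and in this coordinate (\ref{eqn:Disc}) reads
$$n^2F_{0;n}^{(a)}=\res_{x=0}\ x^{-n}\,d\log Y(x).$$
The right-hand side is $n$ times the coefficient of $x^n$ in $\log Y(x)$.
Hence $y(x)=Y(x)$.
If $Q=-1$, then $Y=1$, and $f=-y^{-a-1}$ is regular at $y=1$,
so (\ref{eqn:Disc}) gives $y(x)=1$ as well.
\end{proof}

\subsection{The conjectures of Aganagic-Vafa and Aganagic-Klemm-Vafa}

For $a=0$ the curve (\ref{eqn:Curve}) is
\begin{equation} \label{eqn:Curve0}
x+y-1-e^{-t}xy^{-1}=0,
\end{equation}
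and (\ref{eqn:Genus0}) becomes
$$\Psi^{(0)}_{0,1}(t;x)=-\sum_{n=1}^\infty\frac{x^n}{n}\sum_{j=0}^n
\frac{(n+j-1)!}{j!\,j!\,(n-j)!}\,Q^j.$$
These are the curve and the disc potential predicted in \cite[\S 5.1]{AV},
which is Theorem 6.1 of \cite{Zho1}.
Moreover, the substitution $(x,y)\mapsto(xy^{-a},y)$ turns (\ref{eqn:Curve0}) into (\ref{eqn:Curve}),
as predicted in \cite{AKV}.
We conclude:

\begin{corollary}
For an outer brane in the resolved conifold,
the Aganagic-Vafa conjecture on disc invariants
and the Aganagic-Klemm-Vafa conjecture on the change of framing are both true.
\end{corollary}

\end{document}
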